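# On Fano manifolds just below the middle index

Claude

*Autonomous unpublished manuscript*

## Introduction.

A Fano manifold of large index has little room for two different contractions. Let $X$ be a Fano manifold of dimension $n$, index $r$ and Picard number $\rho\ge2$. Wiśniewski proved that $n\ge 2r-2$ and described the cases $n=2r-2$ and $n=2r-1$, see [W1], [W2]. The middle index case $n=2r$ took several papers, each devoted to one kind of contraction: projective bundles [PSW], quadric bundles [W3], and projectivizations of non-locally free sheaves [BW, Thm. 6.8]. For $n=2r+1$ the closest results concern projective bundles. They are due to Kanemitsu [K] for $r\ge3$ and to Novelli and Occhetta [NO1] for $r=2$. In another direction, Watanabe [Wa1], [Wa2] treated pseudoindex $(n+1)/2$ and, in the presence of a birational contraction, pseudoindex $n/2$.

Here we settle the case $n=2r+1$ for every $r\ge4$, with no assumption on the contractions (Theorem 7.1). Apart from products, $X$ is a complete intersection in a decomposable projective bundle over a projective space, or a double cover of such a variety, or one of three varieties built from del Pezzo manifolds of degree 1. There are seven further cases, all with $r=4$. In particular we carry the classification of Ballico and Wiśniewski over to the next dimension (Corollary 7.2). For $r\ge8$ we obtain the classification assuming only that the pseudoindex is at least $r$ (Theorem 8.3). We do not treat the indices 2 and 3, nor the pseudoindex problem for $r<8$.

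The proof has two stages. First we show that the nef cone is spanned by a basis $A,B$ of ${\rm Pic}\,X$ with $-K_X=r(A+B)$. This extends the comparison lemmas of [PSW], [BW] and [K]. It uses the counting of roots of Hilbert polynomials, as in [W1], and the divisor of minimal curves through a point, as in [M] and [DH]. Then we give both $A$ and $B$ degree 1 in the Cox ring. When $X$ has two fibrations, the Proj of this ring is a drum in the sense of [ORSW]. Its curve sections turn out to be canonical curves, and the theorems of Noether and Petri provide the equations. For most birational contractions, curves of genus one play the same role.

Sections 1 and 2 contain the quoted results and the examples. The extremal rays and the base of a fibration are studied in Sections 3 and 4. Sections 5 and 6 deal with the two types of the second contraction, and Section 7 collects the outcome. Section 8 is on the pseudoindex. It is the only place where the recent preprints on the integral Hodge conjecture are used.

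**Notation and assumptions.** We work over ${\bf C}$, and ${\bf P}(\mathcal E)={\rm Proj}\,{\rm Sym}\,\mathcal E$. The pseudoindex is the least anticanonical degree of a rational curve. For families of rational curves we follow [Ko]. We often use that a general deformation of a free rational curve avoids a given subset of codimension 2. For a ${\bf Q}$-divisor $D$, the symbol $\chi(D)$ denotes the value of the Riemann–Roch polynomial.

## 1. Rational curves, contractions, Cox rings.

*(1.1).* Let $W$ be an unsplit family of rational curves of anticanonical degree $w$ on a projective manifold; see [Ko, IV.2.6], [ACO, 5.4] and [O, 3.2] for what follows. For $x\in{\rm Locus}(W)$, all curves in ${\rm Locus}(W_x)$ are numerically proportional to $W$, and
$$\dim{\rm Locus}(W_x)\ge w-1+{\rm codim}\,{\rm Locus}(W).$$
Let $M$ be an irreducible closed set meeting ${\rm Locus}(W)$, and let ${\rm Locus}(W)_M$ be the union of the curves of $W$ which meet $M$. Every curve in this union is numerically $\lambda C+\mu W$, with $C\subset M$ and $\lambda\ge0$. If the curves of $M$ are independent of $W$, the union has dimension $\ge\dim M+w-1$. If moreover $W$ is covering, a component of such dimension contains $M$.

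In particular, suppose that $\rho=2$, that $W$ lies on neither extremal ray, and that $M$ lies in a fiber of one extremal contraction. Then the other contraction is finite on ${\rm Locus}(W)_M$.

*(1.2).* Let $f:X\to Y$ be an elementary contraction of a projective manifold, with $K_X+rH$ trivial on the fibers and $H$ ample. If $E$ is a component of the exceptional locus and $G$ is a component of a fiber of $f|_E$, then $\dim E+\dim G\ge\dim X+r-1$ (the Ionescu–Wiśniewski inequality). Let $\Phi$ be a non-trivial fiber. By [AW, 4.1, 5.1] and [ABW, Thm. A]:

- If $\dim\Phi\le r$, then $Y$ is smooth at $f(\Phi)$. Near $\Phi$ the map is a ${\bf P}^{r-1}$-bundle, a quadric bundle, the blow-up of a smooth subvariety of codimension $r+1$, or a fibration with general fiber ${\bf P}^{r-1}$ and $\Phi={\bf P}^r$.
- If $f$ is birational and $\dim\Phi=r+1$, then $H$ is spanned on $\Phi$.
- If $f$ is small and $\dim X=r+3$, the exceptional locus is a disjoint union of copies of ${\bf P}^{r+1}$, with $H=\mathcal O(1)$ and normal bundle $\mathcal O(-1)^2$.

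*(1.3).* A Bănică sheaf is a coherent sheaf of rank $r\ge2$ on a normal variety $Y$ whose projectivization is a smooth variety. It is reflexive, and the projection to $Y$ is elementary [BW, 2.2]. The singular locus of $Y$ has codimension $\ge r+2$: apply [BW, 2.6] to general complete intersections in $Y$. If in (1.2) the general fiber is ${\bf P}^{r-1}$ and all fibers have dimension $\le r$, then $X={\bf P}(f_*H)$, see [BW, 2.5].

*(1.4).* Let $Y$ be a normal projective variety of dimension $m$. If rational curves of minimal degree for some polarization move in a family of dimension $\ge 2m-2$, then $Y={\bf P}^m$ and these curves are lines ([CMS], see [HN, 2.1]). A Fano manifold of dimension $m$ and pseudoindex $\ge m$ is a projective space or a quadric ([M], [DH]).

*(1.5).* Let $Y$ be a Fano variety of dimension $m$ with canonical Gorenstein singularities, and let $-K_Y=iA$ with $A$ Cartier; see [F, Ch. I]. If $i\ge m$, then $Y$ is a projective space or a quadric. If $i=m-1$, then $Y$ is a del Pezzo variety of degree $d=A^m$, and $h^0(A)=m+d-1$. In this case $|A|$ has one base point for $d=1$, is free for $d\ge2$, and is very ample for $d\ge3$. A smooth del Pezzo variety with $m\ge5$ and $d\ge5$ is ${\rm Gr}(2,5)$ or a hyperplane section of it.

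*(1.6).* The Cox ring $\mathcal R=\bigoplus_{L\in{\rm Pic}X}H^0(X,L)$ of a Fano manifold is a finitely generated factorial Gorenstein domain of dimension $\dim X+\rho$. Its canonical module is $\mathcal R(K_X)$. See [EKW], [GOST], [HK].

## 2. Examples.

Let $T={\bf P}(\mathcal O(k_1)\oplus\dots\oplus\mathcal O(k_s))$ over ${\bf P}^N$, with all $k_i\ge0$, and put $\kappa=\sum k_i$. Let $A$ be the pull-back of a hyperplane and $B$ the tautological class. A divisor in $|uA+vB|$ is said to have bidegree $(u,v)$. Call $(u,v)$ admissible if $u,v\ge0$ and $u+v\ge2$.

**(I)** $X$ is a smooth complete intersection in $T$ of divisors of admissible bidegrees $(u_j,v_j)$; we allow $X=T$. Here we put $u=v=0$.

**(II)** $X$ is a smooth double cover of a variety as in (I), branched along a divisor of bidegree $(2u,2v)$ with $(u,v)$ admissible.

In both cases $-K_X=aA+bB$ and $\dim X=a+b-2+\delta$, where
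$$a=N+1-\kappa-\sum u_j-u,\qquad b=s-\sum v_j-v,$$
$$\delta=\kappa+\sum(u_j+v_j-1)+u+v.$$
We call $\delta$ the *weight*. Until Section 8, types (I) and (II) will always mean $\delta=3$ and $a=b=r$. There are then finitely many choices of the positive $k_i$ and of the bidegrees. They do not depend on $r$, and together with $r$ they determine $N$ and $s$.

**(III)** Let $V^m$ denote a del Pezzo manifold of degree 1 and dimension $m$. Then $X$ is one of the following:

- a smooth divisor of bidegree $(1,1)$ in $V^{r+2}\times{\bf P}^r$;
- the bundle ${\bf P}(\mathcal O(1)\oplus\mathcal O^{r-1})$ over $V^{r+2}$;
- the blow-up of $V^{2r+1}$ along a smooth complete intersection of $r+1$ members of $|\mathcal O(1)|$.

**(IV)** Here $r=4$, and $X$ is one of the following:

- ${\bf P}(\mathcal S^*)$ or ${\bf P}(\mathcal G\oplus\mathcal O)$ over ${\bf Q}^6$, where $\mathcal S$ is a spinor bundle and $\mathcal G=\mathcal S^*/\mathcal O$ is the Ottaviani bundle;
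- ${\bf P}(\mathcal O(1)\oplus\mathcal O^3)$, ${\bf P}(\mathcal U^*\oplus\mathcal O^2)$ or ${\bf P}(\mathcal Q\oplus\mathcal O)$ over ${\rm Gr}(2,5)$, where $\mathcal U$ and $\mathcal Q$ are the universal subbundle and quotient bundle;
- a smooth divisor of bidegree $(1,1)$ in ${\rm Gr}(2,5)\times{\bf P}^4$;
- a smooth divisor of bidegree $(-1,2)$ in ${\bf P}(\mathcal O(1)^3\oplus\mathcal O^3)$ over ${\bf P}^5$.

General choices give smooth varieties in all cases. For the last one take $t_1y_1+t_2y_2+t_3y_3=0$, where the $t_i$ and the $y_i$ are the fiber coordinates of the two summands. By adjunction these varieties are Fano of dimension $2r+1$, with $\rho\ge2$ and $-K_X$ divisible by $r$. For $r\ge4$ the index is exactly $r$, by the bound of [W1].

## 3. The two rays, first properties.

*(3.0).* Through Section 6, $X$ is a Fano manifold of dimension $2r+1$ and index $r\ge4$, with $\rho\ge2$, which is not a product. We write $-K_X=rH$. A *line* is a rational curve of $H$-degree 1. Families of lines are unsplit.

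Since $r\ge(\dim X+3)/3$, it follows from [NO3, Sect. 4] that $\rho=2$ and that $X$ is covered by lines. Their anticanonical degree is $(\dim X-1)/2$, so by [NO2] some covering family of lines spans an extremal ray. Let $p:X\to Y$ be its contraction, let $F$ be a general fiber, and put $m=\dim Y\le r+2$. Let $\varphi:X\to Z$ be the other contraction, and call the rays $R_p$ and $R_\varphi$. Define nef ${\bf Q}$-divisors $\alpha$ and $\beta$ by
$$H=\alpha+\beta,\qquad \alpha\cdot R_p=0,\qquad\beta\cdot R_\varphi=0 .$$
We also regard them as ample ${\bf Q}$-divisors on $Y$ and $Z$.

Suppose that one contraction is a ${\bf P}^{r-1}$-bundle. Then $X={\bf P}(\mathcal E)$ over a manifold of dimension $r+2$ and Picard number 1, where $\mathcal E$ is ample of rank $r$ with anticanonical determinant. By the main theorem of [K], either $\mathcal E$ splits or $X$ is one of the four non-split bundles in (IV). In the split case $\mathcal E(-1)=\bigoplus\mathcal O(k_i)$ with $k_i\ge0$, and the base has index $r+\sum k_i>r$. So the base is a projective space, a quadric or a del Pezzo manifold, and $X$ appears in Section 2. We may therefore assume:
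$$\text{neither } p \text{ nor }\varphi\text{ is a }{\bf P}^{r-1}\text{-bundle.}\tag{$*$}$$

**Lemma 3.1.**

*(a) $Y$ is factorial with canonical Gorenstein singularities. The pull-back of a prime divisor of $Y$ is prime, and the preimage of a set of codimension $\ge2$ has codimension $\ge2$. If $m=r+2$, then $p$ is a ${\bf P}^{r-1}$-bundle outside a subset of $Y$ of codimension $\ge3$.*

*(b) Let $M\subset X$ be a subvariety dominating $Y$. Assume that $m=r+2$, or that $m=r+1<\dim M$. Then $M$ meets every component of every fiber of $p$.*

*(c) A subvariety on which $p$ is finite has dimension $\le r+1$. In particular, all fibers of $\varphi$ have dimension $\le r+1$.*

**Proof.** A prime divisor which does not dominate $Y$ is trivial on $R_p$, so it is the pull-back of a Cartier divisor. Since $Y$ has rational singularities, this together with (1.2) gives (a).

In (b), $F$ is ${\bf P}^{r-1}$ or ${\bf Q}^r$, so a general point of $X$ lies on a $p$-contracted line meeting $M$. By properness every point does. Apply this to a point lying on only one component of a fiber (cf. [Wa2, Sect. 4]).

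Finally, a $p$-finite subvariety of dimension $r+2$ would meet every component of every fiber in a finite non-empty set. All fibers would then have dimension $r-1$, against $(*)$.

**Lemma 3.2.** *Let $\varphi$ be small. Then every component $E$ of its exceptional locus has codimension 2, and $\dim\varphi(E)=r-2$. A component of a general fiber of $\varphi|_E$ is ${\bf P}^{r+1}$, with $H=\mathcal O(1)$ and normal bundle $\mathcal O(-1)^2\oplus\mathcal O^{r-2}$.*

**Proof.** The dimensions follow from (1.2) and 3.1(c). Cut $Z$ by $r-2$ general very ample divisors to get $Z'$, and put $X'=\varphi^{-1}(Z')$. By [RS] we have ${\rm Cl}\,Z={\rm Cl}\,Z'$, so the small contraction $X'\to Z'$ is elementary. Now apply the last statement of (1.2) to $X'$.

**Lemma 3.3.** *Every unsplit family $W$ of rational curves on $X$ lies in $R_p$ or in $R_\varphi$.*

**Proof.** Suppose not, and put $L={\rm Locus}(W)$. If $L$ met a component $G$ of a non-trivial fiber of $\varphi$, then ${\rm Locus}(W)_G$ would be $p$-finite of dimension $\ge2r-2\ge r+2$. So $\varphi$ is birational, and $L$ misses its exceptional locus.

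By (1.1) and 3.1(c), $L$ has codimension $\le2$, so $p$ is not finite on $L$. An exceptional divisor of $\varphi$ would be $p$-ample and would meet $L$. Thus $\varphi$ is small. Let $E$ be a component of its exceptional locus.

If $L$ were a divisor, it would be the pull-back of an ample divisor of $Z$, and it would meet $E$. Hence $L$ has codimension 2, $W$ consists of lines, and $\dim{\rm Locus}(W_x)=r+1$. Both $p(E)$ and $p(L)$ have dimension $\ge r+1$.

Let $m=r+2$. The two images meet in codimension $\le2$. So some fiber ${\bf P}^{r-1}$ meets both $E$ and $L$, in disjoint sets of dimension $\ge r-3$. This forces $r=4$ and both sets to be curves. Then $E$ and $L$ dominate $Y$. By 3.1(b) every component of a fiber of $p$ meets a 5-dimensional component of a fiber of $\varphi$, so it has dimension $\le4$. By $(*)$ and (1.2) some fiber is ${\bf P}^4$. It meets $E$ and $L$ in sets of dimension $\ge2$, and these cannot be disjoint.

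Let $m=r+1$. Now $E$ and $L$ cut disjoint sets of dimension $r-2$ on $F={\bf Q}^r$. So $r=4$, and the classes of these two surfaces are multiples of the two different classes of planes. Thus the monodromy does not exchange the families of planes.

As before, all fibers have dimension $\le4$, so $p$ is a quadric bundle over a smooth base. Over a general curve in $Y$, a singular fiber would have one node, and its local monodromy would exchange the two families. Hence the discriminant is empty and $p$ is smooth.

The space $G={\bf P}^5$ of 3.2 maps onto $Y$, so $Y={\bf P}^5$ by [L, 4.1]. Write $\mathcal O_Y(1)=d\alpha$, where $d$ is a positive integer. The rank 4 bundle $T_{X/Y}|_G$ has total Chern class $(1+h)^6(1-h)^2(1+dh)^{-6}$, whose coefficient of $h^5$ is
$$-252d^5+504d^4-224d^3-84d^2+60d-4 .$$
This is negative for $d\ge2$. So $d=1$, which contradicts $0<\alpha\cdot W<1$.

**Corollary 3.4.** *Every rational curve in $Y$ has integral $\alpha$-degree. Some family of lines in $R_\varphi$ has a locus dominating $Y$.*

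**Proof.** A rational curve in $X$ degenerates to a sum of curves from unsplit families, and $\alpha=H$ on $R_\varphi$. So its $\alpha$-degree is an integer. The first claim follows, because $p$ has a section over the normalization of any curve [HM, 1.7].

By [KMM] there are families of rational curves which are not contracted by $p$ and whose locus dominates $Y$. One of minimal degree is unsplit at a general point $x$ of its locus, and the locus of its curves through $x$ is $p$-finite. So its anticanonical degree is at most $r+2$. It is therefore a family of lines, and 3.3 applies.

## 4. The base of the fibration.

Let $E$ be a component of the exceptional locus of $\varphi$ which dominates $Y$; thus $E=X$ if $\varphi$ is of fiber type. Let $G$ be a component of a general fiber of $\varphi|_E$. Write $-K_Y\equiv i\alpha$.

**Lemma 4.1.** *If $\varphi$ is birational and $\dim G=r+1$, then all fibers of $p$ have dimension $\le r$ and $Y$ is smooth. In all cases the smooth locus of $Y$ contains a free rational curve of $\alpha$-degree 1. Hence $i$ is an integer and $2\le i\le m+1$. If $i=m+1$, then $Y={\bf P}^m$ and $\alpha=\mathcal O(1)$.*

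**Proof.** The first claim follows from 3.1(b) and (1.2). For the second it is enough to find a family of lines in $R_\varphi$ dominating $Y$, whose general member avoids $p^{-1}({\rm Sing}\,Y)$. If $Y$ is smooth, use 3.4. If $\varphi$ is of fiber type, then $G$ is covered by lines which are free in $X$, and we use 3.1(a).

There remains the case when $E$ is a divisor and $G={\bf P}^r$. The fibers over ${\rm Sing}\,Y$ have dimension $\ge r+1$, so $\dim{\rm Sing}\,Y\le r-2$ by 3.1(a). The fibers of $p|_E$ are finite over $\varphi(E)$, so they have dimension $\le r$. Hence $E\cap p^{-1}({\rm Sing}\,Y)$ has codimension $\ge2$ in $E$, and a general line in $G$ avoids it.

By 3.4 our free curve has minimal degree, so it moves in an unsplit family of dimension $i+m-3$. The remaining claims follow from bend-and-break and (1.4).

**Lemma 4.2.** *Assume that $i=m$ and that $\chi(Y,-j\alpha)=0$ for $0<j<r$. Then $Y$ is a quadric and $\alpha=\mathcal O(1)$.*

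**Proof.** By Serre duality, the roots of $\chi(Y,t\alpha)$ are $-1,\dots,-(m-1)$ and $-m/2$. The value at $0$ is 1, so $\alpha^m=2$.

Let $\ell$ be a general member of the family from 4.1. It is immersed, with normal bundle $\mathcal O(1)^{m-2}\oplus\mathcal O$ [Ko, IV.2.9]. Blow up a general point $y\in\ell$. The strict transform $\tilde\ell$ has normal bundle $\mathcal O^{m-2}\oplus\mathcal O(-1)$. So its deformations sweep out a prime divisor $\tilde D$, and their total space is immersed along $\tilde\ell$ with normal bundle $\mathcal O(-1)$. On a general deformation, the differential of the equation of $\tilde D$ is a non-zero map from this normal bundle to $\mathcal O(\tilde D)$. Hence $\tilde D\cdot\tilde\ell\ge-1$.

The image $D\subset Y$ of $\tilde D$ is Cartier, so $D\equiv\lambda\alpha$, where $\lambda=D\cdot\ell$ is a positive integer. Let $\mu={\rm mult}_yD$. We claim that $\mu\ge\alpha^{m-1}\cdot D=2\lambda$. Otherwise, for $k$ large and divisible, a count of dimensions gives a non-zero section of $\mathcal O_D(k\alpha)$ vanishing to order $>k$ at $y$. It vanishes on all our curves through $y$. This is absurd, since they cover $D$.

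Thus $-1\le\lambda-\mu\le-\lambda$. So $\lambda=1$, and (1.5) applies.

Each ray contains a line. Therefore, once $\alpha$ is known to be integral, $\alpha$ and $\beta$ form a basis of ${\rm Pic}\,X$. We then call them $A$ and $B$, and we bigrade $\mathcal R$ accordingly.

Note also that $Rp_*\mathcal O(-jH)=0$ for $0<j<r$. Twisting by pull-backs from $Y$, we get
$$\chi(X,t\alpha-j\beta)=0\quad\text{for all } t \text{ and for } 0<j<r.\tag{4.3}$$

## 5. Two fibrations.

*(5.0).* In this section $\varphi$ is of fiber type, so all of the above holds with $p$ and $\varphi$ interchanged. Put $m'=\dim Z$ and $-K_Z\equiv i'\beta$. By 3.1(c) we may assume $r\le m'\le m\le r+2$. We write $F_y=p^{-1}(y)$.

We will use the following remark several times. *A rational map from $X$ which is constant on the general members of two covering families of rational curves, one in each ray, is constant.* Indeed, the divisor of zeros of a rational function with this property is trivial on both rays.

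**Lemma 5.1.** *We have $i,i'\ge r+1$.*

**Proof.** Suppose $i\le r$. Let $\ell$ be a general member of a covering family of lines in $R_\varphi$. By 3.1(a) the map $p$ is smooth in codimension 1, hence along $\ell$. So $\ell$ gives a section of $X\times_Y\ell\to\ell$, whose normal bundle has rank $\dim F$ and degree $r-i\ge0$.

This section moves in a family of dimension $\ge\dim F$. The members are contracted by $\varphi$, and $X\to Y\times Z$ is finite, so only finitely many of them pass through any point. They therefore sweep out the main component of $X\times_Y\ell$, and $\varphi(F_y)$ is constant along $p(\ell)$. By (5.0) it is constant, so $X\to Y\times Z$ is surjective.

The ramification divisor of this map is effective of class $(i-r)\alpha+(i'-r)\beta$. Hence $i=r$, and the divisor does not dominate $Z$. By 3.1(a) applied to $\varphi$, it is zero. The smooth loci of $Y$ and $Z$ are simply connected, because their preimages in $X$ are. So $X=Y\times Z$, which was excluded.

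**Lemma 5.2.** *If $m=m'=r+2$, then $i,i'\ge r+2$.*

**Proof.** Suppose $i=r+1$. Let $X^0$ be the open set of points through which both fibers are ${\bf P}^{r-1}$. For $x\in X^0$ put $\Gamma_x=p(\varphi^{-1}(\varphi(x)))$. For general $y$, let $D_y$ be the closure of the union of the $\Gamma_x$ with $x\in F_y\cap X^0$.

The variety $D_y$ is irreducible and is swept out by free curves of anticanonical degree $r+1$ through $y$. So $\dim D_y\le r$. By (5.0) the map $x\mapsto\Gamma_x$ is not constant on $F_y$. Thus $\dim D_y=r$, and the $\Gamma_x$ are divisors in $D_y$.

Suppose that these divisors form a family of dimension $\ge2$. Infinitely many of them pass through a general $y'\in D_y$, and these lie in $D_{y'}$. So $D_{y'}=D_y$. By (5.0), $D_y$ does not depend on $y$, which is absurd.

So the family has dimension 1. Let $\psi$ be the rational map from $Z$ to the Chow variety of $Y$ given by $\psi(\varphi(x))=\Gamma_x$. The Stein factorization of $\psi\circ\varphi$ on $F_y={\bf P}^{r-1}$ is a pencil of hypersurfaces. Its base locus $\Lambda_y$ is non-empty of pure dimension $r-3$, and $\psi$ is undefined along $\varphi(\Lambda_y)$.

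Take a general $x$, put $y=p(x)$, and let $\Sigma$ be the closure of the component through $\varphi(x)$ of a fiber of $\psi$. Then $\Sigma$ is a proper subvariety of $\varphi(F_y)$, so it is the image of the member of the pencil through $x$. Hence $\varphi(\Lambda_y)$ is a union of components of the intersection of $\Sigma$ with the indeterminacy locus of $\psi$.

As $x$ varies in a general fiber of $\varphi$, the variety $\Sigma$ stays fixed, so $\varphi(\Lambda_{p(x)})$ does too. By (5.0), $\varphi(\Lambda_y)$ is independent of $y$. The fiber of $\varphi$ over any of its points maps onto $Y$, against 3.1(c).

By these two lemmata $i'\ge m'$. Now (4.3), together with 4.1 and 4.2 applied to $Z$, shows that $\beta$ is integral. With (1.5) we get the following.

**Corollary 5.3.** *The classes $\alpha=A$ and $\beta=B$ are integral, and $Z$ is a projective space or a quadric. So is $Y$, unless $m=r+2>m'$ and $Y$ is a del Pezzo variety.*

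Put $g=h^0(A)+h^0(B)-2r-1$. When $Y$ is not del Pezzo,
$$g=m+m'-2r+1+(\text{the number of quadrics among } Y,Z).$$
All bidegrees occurring in $\mathcal R$ are non-negative. We grade $\mathcal R$ by total degree.

**Lemma 5.4.** *Assume that $A$ is spanned. If $g\le5$, then $X$ is of type (I) or (II). If $g\ge5$, then $\mathcal R$ is generated in degree 1 and its relations are generated in degree 2.*

**Proof.** As $A$ and $B$ are spanned, $\mathcal R$ is finite over the subring generated by $\mathcal R_1$. It is normal and Gorenstein of dimension $2r+3$, with canonical module $\mathcal R(-2r)$. So its quotient by $2r+1$ general linear forms is the canonical ring of a smooth curve $C$ of genus $g$. Generators and relations of this ring lift to $\mathcal R$.

Non-zero elements of $\mathcal R_1$ are prime, because $\mathcal R$ is factorial. Hence there is no non-trivial relation $x_1x_2=x_3x_4$ among them. The ideal of a variety of minimal degree of codimension $\ge2$ is generated by quadrics of this form. So the image of ${\rm Proj}\,\mathcal R$ in ${\bf P}(\mathcal R_1)$ lies on no such variety.

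If $g\ge4$ and $C$ were hyperelliptic, the image itself would be such a variety. If $g\ge5$ and $C$ were trigonal or a plane quintic, a component of the intersection of the quadrics through the image would be one. The second claim now follows from the theorems of Noether and Petri.

For $g\le5$ we find that $\mathcal R$ is a complete intersection. If $C$ is not hyperelliptic, the generators are linear and the relations have degrees $(4)$, $(2,3)$ or $(2,2,2)$. Otherwise there is one more generator $w$, with a relation monic and quadratic in $w$. Then either $\deg w=3$, or $\deg w=2$ and there is also a quadric relation among the linear generators.

Choosing generators and relations bihomogeneous, we obtain (I) or (II) with $\kappa=0$. The equalities $a=b=r$ are read off from the canonical module.

If $m\le r+1$, then $g\le5$ and we are done. So let $m=r+2$, and put $U=H^0(B)$. A general $F_y={\bf P}^{r-1}$ embeds linearly in $Z$. Let $\mathcal K_y\subset U$ be the space of forms vanishing on it. Where $p$ is a bundle, these spaces form a subbundle $\mathcal K\subset U\otimes\mathcal O$ with quotient $p_*B$, so
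$$c_1(\mathcal K)=-(i-r)A.$$
By 3.1(c) the spaces $\varphi(F_y)$ have no common point. In other words, *the $\mathcal K_y$ span $U$*.

**Lemma 5.5.** *If $m=r+2$ and $m'\ge r+1$, then $Z$ is not a quadric.*

**Proof.** Suppose it is. Then $\dim U=m'+2$ and $\dim\mathcal K_y=m'+2-r\le4$. Let $U_0\subset U$ be the space of forms vanishing on the vertex. Its dimension $q$ is the rank of the quadric, and $q\ge5$ since $Z$ is factorial. The space $\mathcal K_y\cap U_0$ is the annihilator of an isotropic subspace of $U_0^*$, so it has dimension $\ge q/2$.

Assume first that $\mathcal K_y\not\subset U_0$ for general $y$. Then $m'=r+2$, $\dim(\mathcal K_y\cap U_0)=3$ and $q\le6$, and the isotropic subspace is maximal. Thus $y\mapsto\mathcal K_y\cap U_0$ is a rational map to an orthogonal Grassmannian ${\bf P}^3$, whose Plücker class is $\mathcal O(2)$. It is not constant, because $Z$ lies in no hyperplane. The map $y\mapsto\mathcal K_y+U_0$ is not constant either, because $q+1<\dim U$. Adding first Chern classes gives $i-r\ge2+1$, so $Y={\bf P}^{r+2}$ and $g=6$.

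By 5.4, $X$ is cut out in ${\bf P}^{r+2}\times Z$ by bilinear forms. So it is the projectivization of a Bănică sheaf of rank $r$ on $Z$. But $Z$ is singular in codimension $q-1\le r+1$, which contradicts (1.3).

Hence $\mathcal K_y\subset U_0$, and so $U_0=U$. Then $m'+2\le2(m'+2-r)$. This gives $r=4$ and $Z={\bf Q}^6$ smooth. The $F_y$ define a rational map $\sigma$ from $Y$ to the spinor variety ${\bf Q}^6\subset{\bf P}^7$, whose Plücker class is again $\mathcal O(2)$. So $i-r=2$, the variety $Y$ is a quadric, and $\sigma$ is given by linear forms. By symmetry $Y$ is smooth as well.

If $\sigma$ is an isomorphism, then $X$ is finite and birational over the universal ${\bf P}^3$-bundle, against $(*)$. Otherwise $\sigma$ is a projection onto a linear space in ${\bf Q}^6$, of dimension $\le3$. Then only finitely many of the spaces $\varphi(F_y)$ pass through a general point of $Z$. So $\sigma\circ p$ is constant on general fibers of $\varphi$, and (5.0) gives a contradiction.

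**Lemma 5.6.** *If $m=r+2$ and $Z={\bf P}^{r+1}$, then $Y$ is not a del Pezzo variety.*

**Proof.** Suppose it is, of degree $d$. The bundle $\mathcal K^*$ has rank 2 and determinant $A$, and $U^*$ injects into its space of sections. The section given by a general $z\in Z$ vanishes along $\Gamma=p(\varphi^{-1}(z))$, a birational image of ${\bf Q}^r$. Its Koszul sequence gives
$$h^0(Y,\mathcal I_\Gamma\otimes A)\ge r+1.$$
We have $h^0(A)=r+1+d$. The base locus of $|A|$ is finite, so restriction to $\Gamma$ has rank $\ge r$. Hence $d\ge r$, and $A$ is very ample. Then $\Gamma$ spans a ${\bf P}^{r+1}$, and so $d\ge r+2\ge6$.

Now $g=d+2$. By 5.4, $X$ is cut out in $Y\times{\bf P}^{r+1}$ by bilinear forms. By (1.3), $Y$ has isolated singularities. A general hyperplane section of $Y$ contradicts (1.5).

**Proposition 5.7.** *If $\varphi$ is of fiber type, then $X$ appears in Section 2.*

**Proof.** We may assume $m=r+2$. If $m'=r+2$, then $Y$ and $Z$ are projective spaces, by 5.5 and symmetry. If $m'=r+1$, then $Z$ is a projective space and $Y$ is a projective space or a quadric. In both cases $g\le5$, and 5.4 applies.

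If $m'=r$, then $Z={\bf P}^r$, and $Y$ is smooth by (1.2). The variety $X$ is finite and birational over a divisor in $Y\times{\bf P}^r$ which is linear in the second factor. This divisor is smooth outside its $r$-dimensional fibers over $Y$, and their union has codimension $\ge2$ in it by 3.1(a). So it is normal and equals $X$. By adjunction its bidegree is $(i-r,1)$. Since $Y$ is a projective space, a quadric or a del Pezzo manifold, $X$ is on the list.

## 6. A birational contraction.

*(6.0).* Now $\varphi$ is birational, and $E,G$ are as in Section 4. If $E$ is a divisor, write $E\equiv e\beta-k\alpha$. Intersecting with lines, we see that $e$ and $k$ are positive integers. One of the following holds:

(a) $E$ is a divisor and $k=1$;

(b) $G={\bf P}^{r+1}$, with $H|_G=\mathcal O(1)$ and conormal bundle $\mathcal N\oplus\mathcal O^l$, where $\mathcal N=\mathcal O(1)^2$ or $\mathcal N=\mathcal O(2)$.

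Indeed, for small $\varphi$ this is 3.2, and if $\dim G=r$ then $k=1$ by (1.2). Let $E$ be a divisor with $\dim G=r+1$ and $k\ge2$. A general fiber of $\varphi|_E$ is reduced and Gorenstein, with dualizing sheaf $\equiv-(r+k)H$. Since $H$ is spanned on it, $r$ general sections cut out a reduced curve with dualizing sheaf $\equiv-kH$. On each connected component of this curve the dualizing sheaf has degree $\ge-2$. So $k=2$, and each connected component of the fiber has $H$-degree 1. This gives (b).

**Proposition 6.1.** *In case (b), $X$ is of type (I) with $\kappa=2$, or it is the last variety in (IV).*

**Proof.** By 4.1, $Y$ is smooth and the fibers of $p$ have dimension $\le r$. For a general line $\ell\subset G$, the bundle $p^*T_Y|_\ell$ is nef and contains $T_G|_\ell$. So $i\ge r+2\ge m$. By 3.4 and (1.4), $Y$ is a projective space or a quadric, and $\alpha=\mathcal O(1)$. Thus $G$ embeds linearly in $Y$, and $Y$ is ${\bf P}^{r+2}$ or ${\bf P}^{r+1}$. Put $\mathcal E=p_*B$ and $\mathcal V=\mathcal N\oplus\mathcal O^{l+1}$.

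Let $Y={\bf P}^{r+2}$. By (1.3), $X={\bf P}(\mathcal E)$ with $\mathcal E$ reflexive. We identify $G$ with a hyperplane of $Y$. The sheaf $\Omega_{X/Y}|_G$ is the cokernel of the non-zero map of conormal bundles $\mathcal O(-1)\to\mathcal N\oplus\mathcal O^l$. By the Euler sequence, $\mathcal E|_G$ is an extension of $\mathcal O$ by this cokernel. The extension splits, so
$$0\to\mathcal O_G(-1)\to\mathcal V|_G\to\mathcal E|_G\to0 .$$
In particular $H^1(\mathcal E|_G(t))=0$ for all $t$. Since $H^1(\mathcal E(t))=0$ for $t\ll0$ by reflexivity, it vanishes for all $t$.

So the map lifts to $\mathcal V\to\mathcal E$, which is onto by the graded Nakayama lemma. Its kernel is reflexive of rank 1, hence is $\mathcal O(-1)$. Thus $X$ is a divisor of bidegree $(1,1)$ in ${\bf P}(\mathcal V)$.

Let $Y={\bf P}^{r+1}$. Then $p$ is a quadric bundle, so $X$ is a divisor in ${\bf P}(\mathcal E)$ of some bidegree $(-j,2)$, and $G$ is a section. The Euler and conormal sequences along $G$ give $\mathcal E=\mathcal V\oplus\mathcal O(j)$.

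If $j<0$, then $X$ contains the section given by the quotient $\mathcal O(j)$, although $B$ is nef on $X$. If $j=0$, we get type (I).

If $j>0$, then $X$ contains ${\bf P}(\mathcal O^{l+1})=Y\times{\bf P}^l$. The differential of the equation of $X$ along it is a section of $(\mathcal N(-j)\oplus\mathcal O)\boxtimes\mathcal O(1)$. This section vanishes nowhere, since $X$ is smooth. As $l=r-{\rm rank}\,\mathcal N$, this forces $r=4$, $\mathcal N=\mathcal O(1)^2$ and $j=1$.

We turn to case (a). Here $Z$ is terminal and Gorenstein, and $K_X=\varphi^*K_Z+rE$.

**Lemma 6.2.** *In case (a) we have $e=1$, the class $\alpha$ is integral, and $Y$ is a projective space or a quadric.*

**Proof.** For $0\le j\le r$ we have $R\varphi_*\mathcal O(jE)=\mathcal O_Z$, so $\chi(t\beta+jE)=\chi(t\beta)$. By (4.3) the polynomial $\chi(t\beta)$, of degree $2r+1$, vanishes at $t=-j'-je$ for all $0<j'<r$ and $0\le j\le r$. For $e\ge2$ these are at least $3r-1$ numbers. So $e=1$, and
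$$\chi(Y,-j\alpha)=\chi(jE-j\beta)=\chi(-j\beta)=0\quad\text{for }1\le j\le r.$$
Since $\chi(K_Y)\ne0$, we get $i\ge r+1$.

Let $m=r+2$. Over a general complete intersection curve in $Y$, the map $p$ is a projective bundle, and there $K_{X/Y}^r=0$. This gives
$$E\cdot\alpha^{r+1}\beta^{r-1}=(i-r-1)\,\alpha^{r+2}\beta^{r-1}.$$
The number $E\cdot\alpha^j\beta^{2r-j}$ is positive for $j=r+2$ and for $j=\dim G\le r+1$. By the Khovanskii–Teissier inequalities it is positive for $j=r+1$. So $i\ge r+2$.

Thus $i\ge m$ in all cases, and 4.1 and 4.2 apply.

It follows that $E=B-A$ and $-K_Z=2rB$. So $Z$ is a del Pezzo variety. Let $d$ be its degree.

**Lemma 6.3.** *We have $d\le4$.*

**Proof.** Suppose $d\ge5$. By (1.2), $\dim{\rm Sing}\,Z\le r-1$, so a general linear section of $Z$ of dimension $r+1$ is smooth. By (1.5), $d=5$. By the Buchsbaum–Eisenbud theorem, $Z$ is defined by the Pfaffians of a skew $5\times5$ matrix of linear forms.

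There are $2r+5>10$ variables. So $Z$ is a cone over a linear section of ${\rm Gr}(2,5)$ of some dimension $m_0\le6$, with vertex of dimension $2r-m_0$. Blowing up the vertex gives a divisor of discrepancy $m_0-2\le4$.

On the other hand, every divisor with center in $\varphi(E)$ has discrepancy $\ge r$, with equality only for $E$. So $r=4$, $m_0=6$, and $\varphi(E)$ is a plane. The fibers of $\varphi|_E$ then have dimension $\ge6$, against 3.1(c).

**Proposition 6.4.** *In case (a), $X$ is of type (I) or (II) with $\kappa=1$, or it is the blow-up in (III).*

**Proof.** Let $t\in\mathcal R$ be the equation of $E$, of bidegree $(-1,1)$, and put $S=\mathcal R/(t)$. This is a Gorenstein domain of dimension $2r+2$. A section of negative degree on $R_\varphi$ vanishes on $E$, so all bidegrees occurring in $S$ are non-negative.

Graded by total degree, $S$ is the associated graded ring of $\bigoplus_jH^0(Z,jB)$ for the order of vanishing along $E$. So it has degree $d$, and its canonical module is $S(-2r)$.

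The ring $S$ is finite over the subring generated by the images of $H^0(A)$ and of the $H^0(jB)$. As $A$ and the $jB$ with $j\ge2$ are spanned, $\mathcal O(1)$ is invertible on ${\rm Proj}\,S$. By (1.5), $S_1$ has no base points if $d\ge2$, and finitely many if $d=1$.

Hence $2r$ general elements of $S_1$ form a regular sequence and cut out an integral Gorenstein curve of arithmetic genus one. Integrality follows from Bertini's theorem for $d\ge2$, and from the degree for $d=1$. The quotient ring is the section ring of a line bundle of degree $d$ on this curve. Therefore $S$ has generators of degree 1 together with:

- two quadric relations, if $d=4$;
- a cubic relation, if $d=3$;
- a generator $w$ of degree 2 and a quartic relation containing $w^2$, if $d=2$;
- generators $w',w$ of degrees $2,3$ and a sextic relation containing $w'^3$ and $w^2$, if $d=1$.

Choose all of them bihomogeneous, lift them to $\mathcal R$, and add the generator $t$. Call the linear generators $x_i$, of bidegree $(1,0)$, and $y_j$, of bidegree $(0,1)$. The polynomial ring in $x_i,y_j,t$ is the Cox ring of a variety $T$ with $\kappa=1$. So for $d\ge2$ we get (I) or (II).

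For $d=1$ the bidegree of the relation is divisible by 6. It is not $(6,0)$, because the section ring of $Y$ is generated in degree 1. So it is $(0,6)$, and the relation is a polynomial in $y_j$, $tx_i$, $w'$, $w$ which defines $Z$. The canonical module shows that there are $r+1$ generators $x_i$. Thus $Y={\bf P}^r$, and $X$ is the blow-up of $Z$ along the common zeros of the $tx_i$. By (1.2), $Z$ and the center are smooth.

## 7. Fano manifolds of index $r$ and dimension $2r+1$.

If $X$ is a product of two factors, their indices are divisible by $r$. So their dimensions are $(r-1,r+2)$ or $(r,r+1)$. Together with (3.0), 5.7, 6.1 and 6.4, this proves the following.

**Theorem 7.1.** *Let $X$ be a Fano manifold of index $r\ge4$ and dimension $2r+1$, with $\rho\ge2$. Then $X$ is one of the following:*

*(0) ${\bf P}^{r-1}\times M$, where $M$ is a Fano manifold of dimension $r+2$ and index $r$, or ${\bf Q}^r\times V$, where $V$ is a del Pezzo manifold of dimension $r+1$;*

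*(I), (II) a complete intersection or a double cover from Section 2, of weight 3 and with $a=b=r$;*

*(III) one of the three varieties built from del Pezzo manifolds of degree 1;*

*(IV) one of the seven varieties with $r=4$.*

*All these cases occur.*

**Corollary 7.2.** *Let $\mathcal E$ be a non-locally free Bănică sheaf on a normal projective variety $Y$. Assume that ${\bf P}(\mathcal E)$ is Fano of index $r\ge4$ and dimension $2r+1$. Then $Y$ is a Fano manifold of dimension $r+2$ and index $r+c$, with $c\in\{1,2,3\}$. Up to a twist of $\mathcal E$, there is an exact sequence*
$$0\to\bigoplus_{j=1}^{\nu}\mathcal O_Y(-u_j)\to\bigoplus_{i=1}^{r+\nu}\mathcal O_Y(k_i)\to\mathcal E\to0,$$
*with $\nu\ge1$, $u_j\ge1$, $k_i\ge0$ and $\sum u_j+\sum k_i=c$.*

**Proof.** We look in Theorem 7.1 for elementary contractions of fiber type whose fibers are projective spaces of varying dimension. The general fiber must be ${\bf P}^{r-1}$.

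The products, the projective bundles, the blow-up in (III) and the last variety in (IV) have no such contraction. Indeed, the only non-equidimensional ${\bf P}^{r-1}$-fibrations among them are the second contractions of ${\bf P}(\mathcal G\oplus\mathcal O)$ and ${\bf P}(\mathcal U^*\oplus\mathcal O^2)$. These have a fiber ${\bf Q}^6$ and a fiber ${\rm Gr}(2,5)$, respectively. The divisors of bidegree $(1,1)$ in (III) and (IV) have the stated form.

In (I) and (II) we may assume that the contraction is given by $A$, since for $\kappa=0$ the roles of $A$ and $B$ are symmetric. Its general fiber has dimension $r-1+v+\sum_{v_j>0}(v_j-1)$. So $v=0$ and all $v_j\le1$. The equations with $v_j=0$ and the double cover define $Y$, and the other equations give the sequence. Finally, $Y$ is smooth, because the smooth variety $X$ is a complete intersection in a projective bundle over $Y$ and maps onto $Y$.

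## 8. Pseudoindex.

*(8.0).* Now let $X$ be a Fano manifold of dimension $2r+1$ and pseudoindex $\ge r\ge8$, with $\rho\ge2$, which is not a product. We need three more results.

- On a rationally connected projective manifold, $H_2(X,{\bf Z})$ is generated by classes of curves ([IH, Thm. 1.1], see also [TX]), hence by classes of rational curves [TZ].
- On a normal projective variety $Y$ with $-K_Y$ ample and ${\bf Q}$-Cartier, a general point lies on a rational curve of anticanonical degree $\le\dim Y+1$ [JLR].
- For a fibration of a projective manifold over a curve, the relative anticanonical class is not nef and big [AD, 5.1].

**Lemma 8.1.** *We have $\rho=2$, one contraction $p:X\to Y$ is of fiber type, and every unsplit family lies on an extremal ray.*

**Proof.** By [NO3, Sect. 4], $\rho=2$ and there is an unsplit covering family $V$. Suppose that both rays $R_1,R_2$ are birational. Let $G_1,G_2$ be components of non-trivial fibers, and let $M\supset G_1$ be a component of ${\rm Locus}(V)_{G_1}$ of dimension $\ge\dim G_1+r-1$. It contains no curve of $R_2$, so for dimension reasons it misses $G_2$.

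Thus the two exceptional loci are disjoint. An exceptional divisor of one ray is positive on the other, so both contractions are small. Then $M$ is a divisor trivial on $R_2$, hence positive on $V$. So $X={\rm Locus}(V)_M$, and by (1.1) it contains no curve of $R_2$. This is absurd.

For the last claim we follow 3.3, with the same notation. Now $p$-finite sets have dimension $\le r+2<2r-2$. As there, we reduce to the case when $\varphi$ is small, $E$ and $L$ are disjoint, and their images in $Y$ have dimension $\ge r+1$. The codimensions of $E$ and $L$ are now at most 3.

If $\dim Y=r+2$, then $p$ is a ${\bf P}^{r-1}$-bundle in codimension 2, by [HN, 1.3]. If $\dim Y=r+1$, the general fiber is ${\bf P}^r$ or ${\bf Q}^r$, by (1.4). In either case such a fiber meets both $E$ and $L$, in codimension $\le3$. These two intersections meet, since $r\ge7$.

By 8.1 and (8.0), the primitive classes of the two rays form a basis of $H_2(X,{\bf Z})$ modulo torsion. Let $A,B$ be the dual basis of ${\rm Pic}\,X$, with $A$ coming from $Y$, and write $-K_X=aA+bB$. Then $a$ is the greatest common divisor of the anticanonical degrees of unsplit families in $R_\varphi$, and $b$ is the same for $R_p$. A rational curve $C$ with $A\cdot C>0$ has $aA\cdot C\ge r$, and likewise for $B$.

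**Lemma 8.2.** *We have $a,b\ge r$, and $-K_Y=(a+c)A$ with $c\ge1$.*

**Proof.** If $\varphi$ is of fiber type, the proof of 5.1 gives $c\ge1$; it uses only a covering family of rational curves in $R_\varphi$. If $\varphi$ is birational and $c\le0$, then $-K_{X/Y}=bB-cA$ is nef and big over a general curve of $Y$, against (8.0).

Take a rational curve $\Gamma$ through a general point of $Y$ with $(a+c)A\cdot\Gamma\le\dim Y+1\le r+3$. It lifts to $X$, so $aA\cdot\Gamma\ge r$. Hence $\dim Y\ge r$ and $A\cdot\Gamma\le3$, and so $a\ge3$. If $\varphi$ is of fiber type, then likewise $\dim Z\ge r$.

By (1.1), unsplit families in $R_\varphi$ therefore have degree at most $r+2$. Their degrees are multiples of $a\ge3$, so they are all equal, and $a\ge r$. If $\varphi$ is of fiber type, then $b\ge r$ by symmetry.

Let $\varphi$ contract a divisor $E=eB-kA$. A general fiber of $\varphi|_E$ has dimension $\le r+2$ and dualizing sheaf $-(a+k)A$. So $a+k\le r+3$, and $k\le3$. The fibers of $p$ have dimension $\le r+1$, since each of their components meets $E$. Hence $b<r$ would imply $b\le2$. A rational curve $\Gamma$ through a general point of $Z$ would then satisfy
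$$-K_Z\cdot\Gamma=(b+ae/k)\,B\cdot\Gamma\ge r+r^2/6>2r+2,$$
against (8.0).

Let $\varphi$ be small. The proofs of 3.4 and 3.1(b), with the lines of the general fiber of $p$, show that the exceptional locus meets every component of every fiber of $p$. So these fibers have dimension $\le r$. If $b<r$, then $R_p$ contains unsplit families of degrees $r$ and $r+1$.

By (1.1) the second family is covering, so $F={\bf P}^r$. The locus of the first is then the pull-back of a prime divisor of $Y$. Over a general point of this divisor, (1.1) and (1.4) show that every component of the fiber is normalized by ${\bf P}^r$, with $-K_X=\mathcal O(r)$. Comparing degrees of fibers, we find that $r^r$ divides $(r+1)^r$, which is absurd.

Put $\delta=2r+3-a-b$. If $\delta=3$, then $X$ has index $r$. Let $\delta\le2$. Now (1.2) applies with $H=A+B$, where $r$ is replaced by $b$ for $p$ and by $a$ for $\varphi$. We have $\dim Y\le a+\delta-1$, and $Y$ has index $\ge a+1$. So $\delta\ge1$, the variety $Y$ is a projective space or a quadric, and $A$ is spanned.

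If $\varphi$ is of fiber type, then $B$ is spanned too. With the total grading, ${\rm Proj}\,\mathcal R$ has dimension $2r+2$ and dualizing sheaf $\mathcal O(-a-b)$. Outside copies of $Y$ and $Z$, which have codimension $\ge r$, it is a ${\bf C}^*$-bundle over $X$. So its general linear section of dimension $r-1\ge7$ is a smooth quadric or a del Pezzo manifold of degree 2, 3 or 4. Lifting the equations as in 5.4, we get type (I) or (II) of weight $\delta$.

If $\varphi$ is birational, its fibers have dimension $\le a+1$. So the alternative (6.0) holds, by the same proof, with $a$ in place of $r$.

In case (b), $G={\bf P}^{a+1}$ maps isomorphically onto $Y$. As in 3.1(b),(c), the map $p$ is then a projective bundle. The bundle $p_*B$ is an extension of $\mathcal O$ by $\mathcal N\oplus\mathcal O^l$, so it splits.

In case (a), the polynomial $\chi(tB)$ vanishes at $-j'-je$ for $0<j'<b$ and $0\le j\le a$. So $e=1$, as in 6.2. Then $Z$ has index $a+b\ge\dim Z$, and it is a projective space or a quadric. The ring $S$ of 6.4 is Cohen–Macaulay with the Hilbert series of $Z$, and $S_1$ has no base points. So $S$ is a polynomial ring or a quadric hypersurface, and $X$ is of type (I) with $\kappa=1$. We have proved the following.

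**Theorem 8.3.** *Let $X$ be a Fano manifold of dimension $2r+1$ and pseudoindex at least $r\ge8$, with $\rho\ge2$. Then $X$ is a product of two Fano manifolds, or is of type (III), or is of type (I) or (II) with weight $\delta\le3$ and $a,b\ge r$.*
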